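\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\t{\mathfrak{t}}
\def\k{\mathfrak{k}}
\def\cO{\mathcal{O}}

\title[Weight varieties via Mayer--Vietoris]{Cohomology of weight varieties via the Mayer--Vietoris sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weight variety is a symplectic quotient of a coadjoint orbit of a compact semisimple Lie group by a maximal torus. For generic orbits, Goldin and Mare presented its cohomology ring in terms of Schubert classes, starting from the Tolman--Weitsman theorem on the kernel of the Kirwan map. We give a proof that does without that theorem. The kernel is deduced from Kirwan surjectivity itself, by applying the Mayer--Vietoris sequence in the direction of one root after another.
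\end{abstract}
\maketitle

\section{Introduction}

Fix a compact connected semisimple Lie group $K$ with maximal torus $T$ and Weyl group $W$, and write $\k$ and $\t$ for the Lie algebras. Choose a positive Weyl chamber in $\t^*$, with fundamental weights $\lambda_1,\dots,\lambda_l$, and an interior point $\lambda$ of it. The coadjoint orbit $\cO_\lambda\cong K/T$, with its Kirillov--Kostant--Souriau form, is a Hamiltonian $T$-space. Its moment map $\Phi$ is the projection to $\t^*$, and its fixed points are the $w\lambda$, $w\in W$. The {\em weight variety} at a regular value $\mu$ of $\Phi$ is
$$\cO_\lambda/\!/T(\mu)=\Phi^{-1}(\mu)/T.$$

Goldin and Mare \cite{GM} computed the cohomology\footnote{Coefficients are always in $\Q$.} ring of this space. We give a simpler proof of their formula. Apart from textbook facts, it uses only the statement of the following theorem.

\begin{theorem}[Kirwan]\label{th:kirwan}
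Let $N$ be a compact symplectic manifold with a Hamiltonian action of a torus $S$. Let $T\subset S$ be a subtorus, and let $L$ be a regular level set of a moment map for $T$. Then the restriction $H_S^*(N)\to H_S^*(L)$ is onto.
\end{theorem}

The case $S=T$ is in \cite{Ki}. The general case is \cite[Theorem 1.2]{Go2}, and it is a formal consequence of the first.\footnote{The map $H_S^*(N)\to H_T^*(N)$ is onto, as $N$ is equivariantly formal. (The manifolds $N$ needed for Theorem~\ref{th:main} have no odd cohomology.) By the case $S=T$, the composite $H_S^*(N)\to H_T^*(L)$ is onto. The Leray--Hirsch theorem for the fibration of Borel constructions $L_T\to L_S\to B(S/T)$ then shows that classes from $N$ generate $H_S^*(L)$ over $H^*(B(S/T))$.} Since $T$ acts on $\Phi^{-1}(\mu)$ with finite stabilizers, we obtain a surjective ring homomorphism, the {\em Kirwan map}
$$\kappa:H_T^*(\cO_\lambda)\to H_T^*(\Phi^{-1}(\mu))=H^*(\cO_\lambda/\!/T(\mu)).$$
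The problem is to find its kernel.

The answer is expressed in the {\em Schubert basis}. Write $\cO_\lambda=G/B$, where $G=K^\C$ and $B$ is the Borel subgroup of the chosen chamber. Let $x_w\in H_T^*(\cO_\lambda)$ be the equivariant fundamental class of the Schubert variety $Y_w=\overline{BwB}/B$. These classes are dual, under integration, to the opposite Schubert varieties, which is how they are defined in \cite{GM}. We use three standard facts (see \cite{KK,AF}):
\begin{itemize}
\item the $x_w$ form a basis of $H_T^*(\cO_\lambda)$ over the polynomial ring $H_T^*(pt)$;
\item the fixed points in $Y_w$ are the $u\lambda$ with $u\le w$ in the Bruhat order;
\item $x_w$ vanishes on the complement of $Y_w$, and $x_w|_{w\lambda}\neq0$.
\end{itemize}
The normalizer of $T$ acts on $\cO_\lambda$, so $W$ acts on the ring $H_T^*(\cO_\lambda)$. Put $x_v^\tau=\tau\cdot x_{\tau^{-1}v}$ for $v,\tau\in W$. Finally, let $\langle\ ,\ \rangle$ be a $K$-invariant product on $\k^*$ which is negative definite, like the Killing form.

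\begin{theorem}[Goldin--Mare]\label{th:main}
The Kirwan map identifies $H^*(\cO_\lambda/\!/T(\mu))$ with $H_T^*(K/T)/I$, where $I$ is the ideal generated by the classes $x_v^\tau$ for which
$$\langle\lambda_j,\tau^{-1}v\lambda\rangle\le\langle\lambda_j,\tau^{-1}\mu\rangle\quad\text{for some } j.$$
\end{theorem}

\noindent{\bf Remarks.}

\noindent 1. The statement in \cite{GM} does not specify the sign of the product, but the sign matters. For a positive definite product the same theorem is written with $\ge$. Otherwise the class $x_{w_0}=1$ of the longest element would be a generator for every $\mu\in\Phi(\cO_\lambda)$.

\smallskip
\noindent 2. The case $K=SU(n)$ is due to Goldin \cite{Go1}. Both \cite{Go1} and \cite{GM} start from the theorem of Tolman and Weitsman \cite{TW}, by which $\ker\kappa$ is spanned by the classes that vanish at all fixed points on one side of some hyperplane through $\mu$. Most of the work lies in that theorem. It is proved by induction over the possibly degenerate critical sets of $\|\Phi-\mu\|^2$. Each step compares Euler classes of negative bundles for two different norm squares, and Kirwan's injectivity theorem is needed to conclude. The later treatments \cite{JMW,HL} follow the same induction.

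Here all of this is replaced by one observation: a class that vanishes over a convex polyhedron $P$ is the sum of two classes that vanish over $P+\R_{\ge0}a$ and $P-\R_{\ge0}a$ respectively. Starting from $P=\{\mu\}$ and letting $a$ run through the roots, we arrive at cones whose facets give the inequalities of Theorem~\ref{th:main}.

\smallskip
\noindent 3. The closest precedent is a remark of Tolman and Weitsman \cite[\S3]{TW} that the Mayer--Vietoris sequence gives the kernel when $T$ is a circle; see also \cite{Ca}. For higher rank they turn to the Morse theory just described. Section~\ref{se:cones} carries their remark over to every rank. The auxiliary product used in Lemma~\ref{le:convex} is in the spirit of the shifting trick and of symplectic cutting \cite{Le}. The triangularity argument in Section~\ref{se:proof} is the one used in \cite[\S2]{GM}, with a cone in place of a half-space.

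\section{Description of $\ker\kappa$ by cones}\label{se:cones}

In this section $M$ is any compact Hamiltonian $T$-space, with moment map $\Phi$. For a closed set $P\subset\t^*$ we put
$$J(P)=\ker\big(H_T^*(M)\to H_T^*(\Phi^{-1}(P))\big),$$
so that $\ker\kappa=J(\mu)$. We use \v Cech cohomology, computed in each degree on a compact approximation of the Borel construction. Thus the Mayer--Vietoris sequence holds for closed sets, and a class on a closed set extends to a neighborhood \cite[Chapter 6]{Sp}.

\begin{lemma}\label{le:convex}
If $P\subset\t^*$ is closed and convex, then every class $\beta\in H_T^*(\Phi^{-1}(P))$ extends to $M$.
\end{lemma}

\begin{proof}
After enlarging $P$ slightly, we exhibit $\Phi^{-1}(P)$ as a retract of a regular level set.

As $\Phi(M)$ is bounded, we may assume that $P$ is compact and nonempty. Extend $\beta$ over $\Phi^{-1}(U)$ for some open $U\supset P$. Choose a polytope in $U$ with rational vertices $p_0,\dots,p_k$ and with $P$ in its interior, and set
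$$h:\CP^k\to\t^*,\qquad h(z)=c+\frac{\sum_i|z_i|^2p_i}{\sum_i|z_i|^2}.$$
For small $c\in\t^*$ the polytope $h(\CP^k)$ lies between $P$ and $U$, so we may replace $P$ by it. By Sard's theorem we can choose $c$ so that $0$ is a regular value of $\Phi(x)-h(z)$ on $N=M\times\CP^k$.

Let $T$ act on $\CP^k$ with weights $mp_0,\dots,mp_k$, where $m$ is a common denominator. For a suitable multiple of the Fubini--Study form, $-h$ is a moment map. Then $S=T\times T$ acts on $N$, and
$$L=\{(x,z)\in N:\Phi(x)=h(z)\}$$
is a regular level set of the moment map of the diagonal subtorus.

The map $h$ has a continuous section $s$ over $P$. Indeed, triangulate $P$ without new vertices and put $s=[\sqrt{b_0}:\dots:\sqrt{b_k}]$, where the $b_i$ are the barycentric coordinates. Extend $s$ to $\t^*$ by a retraction onto $P$. The maps
$$\pi:N\to M,\quad(x,z)\mapsto x,\qquad\quad\sigma:M\to N,\quad x\mapsto\big(x,s(\Phi(x))\big)$$
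are equivariant with respect to $(t,t')\mapsto t$ and $t\mapsto(t,1)$. They satisfy $\pi\sigma=\mathrm{id}$, $\pi(L)\subset\Phi^{-1}(P)$ and $\sigma(\Phi^{-1}(P))\subset L$. By Theorem~\ref{th:kirwan}, the class $\pi^*\beta\in H_S^*(L)$ extends to some $\gamma\in H_S^*(N)$. Then $\sigma^*\gamma\in H_T^*(M)$ extends $\sigma^*\pi^*\beta=\beta$.
\end{proof}

\begin{lemma}\label{le:split}
Let $P\subset\t^*$ be a closed convex polyhedron, let $a\in\t^*$, and put $P_\pm=P\pm\R_{\ge0}a$. Then $J(P)=J(P_+)+J(P_-)$.
\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear. Since $P$ is convex, $P_+\cap P_-=P$, and $P_+\cup P_-=P+\R a$ is convex. Let $\alpha\in J(P)$. By the Mayer--Vietoris sequence, some class on $\Phi^{-1}(P_+\cup P_-)$ restricts to $0$ on $\Phi^{-1}(P_+)$ and to $\alpha$ on $\Phi^{-1}(P_-)$. By Lemma~\ref{le:convex} it extends to a class $\alpha_+$ on $M$. Then $\alpha_+\in J(P_+)$ and $\alpha-\alpha_+\in J(P_-)$.
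\end{proof}

Let $A=-A$ be a finite set of nonzero vectors in $\t^*$. Call $\eta\in\t$ {\em generic} if $a(\eta)\neq0$ for all $a\in A$, and in that case let $D_\eta$ be the convex cone spanned by $\{a\in A:a(\eta)>0\}$. Iterating Lemma~\ref{le:split} gives the description we need.

\begin{theorem}\label{th:cones}
$J(\mu)=\sum_{\eta\text{ generic}}J(\mu+D_\eta)$.
\end{theorem}

\begin{proof}
Again $\supset$ is clear. Let $D$ be a convex cone which is spanned by a subset of $A$ and contains no line. We show, by descending induction on $|A\cap D|$, that $J(\mu+D)$ lies in the right hand side. The case $D=\{0\}$ is the theorem.

Suppose that $D$ contains neither $a$ nor $-a$, for some $a\in A$. Then each of the two cones $D\pm\R_{\ge0}a$ contains no line, and contains more elements of $A$ than $D$ does. We conclude by Lemma~\ref{le:split} and induction.

Otherwise $D$ contains one vector from each pair $\pm a$. As $D$ contains no line, some $\eta\in\t$ is positive on $D\setminus\{0\}$. This $\eta$ is generic, and $D=D_\eta$.
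\end{proof}

\section{Proof of the main theorem}\label{se:proof}

Take $M=\cO_\lambda$, and let $A$ be the set of roots. The cones $D_\eta$ are then the $W$-translates of the cone $Q$ spanned by the negative roots, so Theorem~\ref{th:cones} reads
\begin{equation}\label{eq:sum}
\ker\kappa=\sum_{\tau\in W}J(\mu+\tau Q).
\end{equation}
With our choice of sign, $Q=\{y\in\t^*:\langle\lambda_j,y\rangle\ge0\text{ for all }j\}$. Moreover,
\begin{equation}\label{eq:order}
u\le w\quad\Longrightarrow\quad w\lambda-u\lambda\in Q.
\end{equation}
Indeed, the Bruhat order is generated by the relations $u<s_au$ in which $a$ and $u^{-1}a$ are positive roots, and for these $s_au\lambda-u\lambda=-\lambda(u^{-1}a^\vee)\,a$ is a negative multiple of $a$.

Let $I(\mu)$ be the ideal generated by the $x_w$ with $\langle\lambda_j,w\lambda\rangle\le\langle\lambda_j,\mu\rangle$ for some $j$, so that $I=\sum_\tau\tau\cdot I(\tau^{-1}\mu)$. We claim that for every regular value $\mu$,
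\begin{equation}\label{eq:sandwich}
J(\mu+Q)\subset I(\mu)\subset J(\mu).
\end{equation}

For the first inclusion, let $\alpha=\sum c_wx_w\in J(\mu+Q)$, with $c_w\in H_T^*(pt)$. Suppose that $c_u\ne0$ for some $u$ with $u\lambda\in\mu+Q$, and take $u$ maximal with these two properties. By (\ref{eq:order}), $c_w=0$ for all $w>u$. Hence $\alpha|_{u\lambda}=c_u\,x_u|_{u\lambda}\neq0$, although $\alpha$ vanishes on $\Phi^{-1}(\mu+Q)$. So every $x_w$ that occurs in $\alpha$ has $w\lambda-\mu\notin Q$, and is therefore a generator of $I(\mu)$.

For the second inclusion, put $f_\xi=\langle\xi,\Phi\rangle$ for $\xi\in\t^*$. In the K\"ahler metric of $\cO_\lambda$, the gradient flow of $f_\xi$ is the action of a one-parameter subgroup of $T^\C$, and so it preserves $Y_w$. Hence $f_\xi|_{Y_w}$ attains its maximum only at critical points of $f_\xi$. For regular $\xi$ these are fixed points, so
$$\max_{Y_w}f_\xi=\max_{u\le w}\,\langle\xi,u\lambda\rangle.$$
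By continuity this holds for all $\xi$. For $\xi=\lambda_j$ the right hand side is $\langle\lambda_j,w\lambda\rangle$, by (\ref{eq:order}). As $\mu$ is a regular value, no point of $\Phi^{-1}(\mu)$ is critical for $f_{\lambda_j}$. So if $Y_w$ meets $\Phi^{-1}(\mu)$, then $\langle\lambda_j,\mu\rangle<\langle\lambda_j,w\lambda\rangle$ for all $j$. Thus for each generator $x_w$ of $I(\mu)$ the variety $Y_w$ misses $\Phi^{-1}(\mu)$, and $x_w\in J(\mu)$.

Now apply (\ref{eq:sandwich}) to the regular value $\tau^{-1}\mu$ and act by $\tau$. Since $\Phi$ is equivariant for the normalizer of $T$, we have $\tau\cdot J(P)=J(\tau P)$, and so
$$J(\mu+\tau Q)\subset\tau\cdot I(\tau^{-1}\mu)\subset\ker\kappa.$$
Summing over $\tau$ and using (\ref{eq:sum}), we get $\ker\kappa=I$. As $\kappa$ is onto, this proves Theorem~\ref{th:main}.\qed

\medskip
\noindent{\bf Remark.} Theorem~\ref{th:cones} also yields the harder inclusion of the Tolman--Weitsman theorem, for any compact Hamiltonian $T$-space $M$ and regular value $\mu$. Let $A$ consist of the vectors $\pm(\Phi(F)-\mu)$, where $F$ runs over the components of $M^T$. A class in $J(\mu+D_\eta)$ then vanishes on every $F$ with $\Phi(F)(\eta)\ge\mu(\eta)$. So each element of $\ker\kappa$ is a sum of classes that vanish at the fixed points on one side of a hyperplane through $\mu$.

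\end{document}
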